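\documentclass[prd,preprint,a4paper]{revtex4}
\usepackage{amsmath,amssymb,latexsym,bm}

\newcommand*{\rmd}{{\text d}}
\newcommand*{\p}{\partial}
\newcommand*{\KK}{\mathbb{K}}
\newcommand*{\HH}{\mathbb{H}}
\newcommand*{\BB}{{\cal B}}
\newcommand*{\DD}{{\cal D}}
\newcommand*{\CC}{{\cal C}}
\newcommand*{\OO}{{\cal O}}
\newcommand*{\WW}{{\cal W}}
\newcommand*{\ev}{\bm{e}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{Stationary axisymmetric exteriors for isolated bodies in general relativity: the exact compatibility conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cauchy data that a stationary axisymmetric body imposes on its vacuum exterior overdetermine the Ernst equations. Necessary and sufficient conditions for the existence of an asymptotically flat solution without ergoregions are obtained for the full non-linear equations, with smooth data of any size. A linear ordinary differential equation along a meridian of the surface must have trivial holonomy, and two integers computed from its solutions must vanish. The second requirement is preserved along continuous families that satisfy the first. The compatibility conditions for perturbations of any order, around static or rotating backgrounds, are deduced. An explicit example on a sphere shows that the holonomy condition alone is not sufficient.
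\end{abstract}

\maketitle

\section{Introduction}

A model of an isolated rotating body in equilibrium consists of an interior solution joined to an asymptotically flat vacuum. With axial symmetry the vacuum is governed by the Ernst equations. These are elliptic, whereas the junction conditions prescribe both the potentials and their normal derivatives on the surface. Most interiors therefore have no exterior, and the problem is to recognize those which do without solving a non-linear partial differential equation.

Uniqueness of the exterior was proved by Mars and Senovilla \cite{MS} and extended by Vera \cite{Vera}. Mars \cite{Mars} found an infinite set of necessary conditions for existence, which are sufficient in the static case. The question of sufficiency for rotating bodies is recorded as open in \cite{MMV05,MMV}, and we know of no later solution. MacCallum, Mars and Vera \cite{MMV} gave compatibility conditions for first and second order perturbations of a static background, in the form of integrals along a meridian. For rigidly rotating fluids the coupled interior and exterior problem has since been solved to second order \cite{MRV}.

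A second line of work uses the linear system of the Ernst equations \cite{Lax,BM}. Neugebauer and Meinel \cite{NM} integrated it along the boundary to treat the disc of dust and black holes. For a disc, Lenells and Fokas \cite{LF} formulated the resulting constraint as a ``global relation''. For some integrable evolution equations such a relation is known to be sufficient for existence \cite{FIS}. The work closest to our construction is that of Ansorg, Kleinw\"achter, Meinel and Neugebauer \cite{AKMN}, who represent sufficiently weak fields by integrating the linear system along an analytic surface.

Conversely, solutions can be generated by factorizing a holomorphic ``monodromy matrix'' \cite{HE,Ward,BM,ACCR}. The factorization may fail. C\^amara and Cardoso \cite{CaCa} have analysed this failure for rational matrices and related it to ergosurfaces, and there is an analogous phenomenon for harmonic maps from surfaces to the hyperbolic plane \cite{BRS}. For strong fields the difficulty is thus to tell, from the boundary, whether the factorization fails somewhere in the exterior.

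In this paper we solve the compatibility problem without approximation. Theorem \ref{main} states that an exterior exists if and only if the holonomy $T(y)$ of the linear system along a meridian is the identity and two integers $N_\pm\geq0$ vanish. The integers are degrees of maps built from the boundary data by solving linear ordinary differential equations (ODE). The main new point is that, generically, every curve on which the factorization fails contributes to $N_++N_-$ with the same sign, so that no cancellation can occur. We also give data with $T=1$ and no exterior. We have not compared $T=1$ term by term with the conditions of \cite{Mars}; the example shows that no set of conditions implied by $T=1$ can be sufficient.

As in \cite{MMV}, the matter is arbitrary, the surface has spherical topology, and the exterior has a regular axis and no ergoregion. We take the surface and the data to be smooth, which is more differentiability than is assumed there.

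Section \ref{sec:problem} states the problem and defines $T$ and the monodromy matrix. In section \ref{sec:near} we show that $T=1$ yields a solution near the surface, the axis and infinity. The exact compatibility conditions are derived in section \ref{sec:compat}. Section \ref{sec:pert} treats perturbations and recovers the conditions of \cite{MMV}, and section \ref{sec:sphere} contains the example. A transversality argument is left to the Appendix.

\section{The exterior problem in Weyl coordinates}
\label{sec:problem}

Let $-e^{2U}$ be the norm of the stationary Killing vector and $\Omega$ its twist potential. We regard the Weyl coordinates $\{\rho,z,\phi\}$ as cylindrical coordinates on Euclidean space $(\mathbb{E}^3,\gamma)$. The Ernst equations are
\begin{equation}
\triangle_\gamma U+\tfrac12e^{-4U}(\rmd\Omega,\rmd\Omega)_\gamma=0,\qquad
\triangle_\gamma\Omega-4(\rmd\Omega,\rmd U)_\gamma=0.
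\label{ernst}
\end{equation}
The matching determines a surface $\Sigma\subset\mathbb{E}^3$ and Cauchy data on it, up to an additive constant in $\Omega$ \cite{MS,Vera}. We count this constant as part of the data.

\textbf{Assumptions:} \textit{$\Sigma$ is a smooth axially symmetric surface diffeomorphic to a sphere. Its meridian $c$ is $\zeta(\mu)=z(\mu)+i\rho(\mu)$, $0\leq\mu\leq\pi$, and runs from the south pole $z_S<0$ to the north pole $z_N>0$. Setting $\zeta(-\mu)=\overline{\zeta(\mu)}$ gives a smooth regular $2\pi$-periodic parametrization of a Jordan curve $\Gamma$. The Cauchy data are four smooth, even, $2\pi$-periodic functions of $\mu$, which prescribe $U$, $\Omega$, $\vec n(U)$ and $\vec n(\Omega)$ on $\Sigma$, where $\vec n=-\dot z\,\p_\rho+\dot\rho\,\p_z$.}

Put $\zeta=z+i\rho=re^{i\vartheta}$. An axially symmetric function is \textit{regular} if it is smooth on the closed exterior of $\Sigma$, is $O(r^{-1})$, and has gradient $O(r^{-2})$. The data are \textit{compatible} if they are attained by a regular solution of (\ref{ernst}).

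We write $\BB$ for the interior of $\Gamma$, and $\DD$ for its exterior in the Riemann sphere. Let $\HH$ be the closed upper half-plane together with $\infty$, and let $\KK=\overline\DD\cap\HH$. Then $\KK$ is a closed disc, bounded by $c$ and by the exterior part of the axis, in which we include $\infty$. Our orientation is $\star\rmd z=\rmd\rho$, $\star\rmd\rho=-\rmd z$, so that $\star\rmd f$ restricts to $\vec n(f)\rmd\mu$ on $c$.

\subsection{The linear system}

With $\omega=\frac12e^{-2U}\rmd\Omega$, define
\begin{equation}
V=\begin{pmatrix}e^{-U}&0\\ \Omega e^{-U}&e^{U}\end{pmatrix},\qquad
Q=\begin{pmatrix}0&-\omega\\ \omega&0\end{pmatrix},\qquad
P=\begin{pmatrix}-\rmd U&\omega\\ \omega&\rmd U\end{pmatrix},
\label{V}
\end{equation}
so that $V^{-1}\rmd V=Q+P$. The linear system, in the form of \cite{BM}, is
\begin{equation}
\rmd\Phi=\Phi L(\lambda),\qquad
L(\lambda)=Q+\lambda^{-1}P_\zeta\,\rmd\zeta+\lambda P_{\bar\zeta}\,\rmd\bar\zeta,\qquad
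\lambda^2=\frac{\zeta-y}{\bar\zeta-y},
\label{lax}
\end{equation}
where $y$ is a complex constant. Note that $L(-\lambda)=-L(\lambda)^T$. The matrix $V$ is a solution for $\lambda=1$, and its inverse transpose $V^{-T}$ is a solution for $\lambda=-1$.

For real $y$ let $\psi_y=|\zeta-y|^{-1}$ and $\Upsilon_y=\arg(\zeta-y)$, as in \cite{MMV}. Then $\lambda=\pm e^{i\Upsilon_y}$ and
\[
L=Q\pm\left(\cos\Upsilon_y\,P+\sin\Upsilon_y\,{\star P}\right).
\]
The flatness of $Q+P$, together with $\sin\Upsilon_y=\rho\psi_y$ and $\rmd\cos\Upsilon_y=\rho\,{\star\rmd\psi_y}$, gives
\begin{equation}
\rmd L+L\wedge L=\pm\psi_y\left[\rmd(\rho\,{\star P})+\rho\,(Q\wedge{\star P}+{\star P}\wedge Q)\right].
\label{curv}
\end{equation}
The bracket vanishes exactly when (\ref{ernst}) holds.

\subsection{Integration along a meridian}

On $c$, equation (\ref{lax}) is a linear ODE in $\mu$ whose coefficients involve only the Cauchy data. Let $\lambda_S(\mu,y)$ be the root continued from the value $-1$ at $\mu=0$, and $\lambda_N(\mu,y)$ the root continued from $+1$ at $\mu=\pi$. Let $\Phi_S$ and $\Phi_N$ be the corresponding solutions with
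\[
\Phi_S(0,y)=V^{-T}|_{\mu=0},\qquad \Phi_N(\pi,y)=V|_{\mu=\pi}.
\]
For fixed $\mu$ they are holomorphic in $y$ off the arcs $\zeta([-\mu,\mu])$ and $\zeta([\mu,2\pi-\mu])$ respectively. They have unit determinant, and $y\mapsto\bar y$ takes each to its complex conjugate.

Evaluating at $y=0$ and $y=\infty$ shows that $\lambda_S=\lambda_N$ on $\BB$ and $\lambda_S=-\lambda_N$ on $\DD$. Hence
\begin{equation}
T(y)=\Phi_S\Phi_N^{-1}\quad(y\in\BB),\qquad M(y)=\Phi_N\Phi_S^T\quad(y\in\DD)
\label{TM}
\end{equation}
are independent of $\mu$ and holomorphic. We call them the \textit{holonomy} and the \textit{monodromy matrix} of the data. By $T=1$ we mean that $T(y)$ is the identity for all $y\in(z_S,z_N)$, and therefore on $\BB$. This is the global relation of our problem.

\begin{lemma}
\label{nec}
Compatible data satisfy $T=1$.
\end{lemma}
\textit{Proof:} For $y\in(z_S,z_N)$ the connection $L(e^{i\Upsilon_y})$ is flat on the simply connected set $\KK\setminus\{\infty\}$. The solution of (\ref{lax}) which equals $V^{-T}$ on the southern axis equals $T(y)V$ on the northern one. Transport along a semicircle of radius $r$ is $1+O(r^{-1})$, and $V\to1$. So $T(y)=1$.$\Box$

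A matrix function $M$ will be called \textit{admissible} if it is holomorphic on $\DD$, smooth on $\overline\DD$, and satisfies
\[
M^T=M,\qquad\det M=1,\qquad M(\bar y)=\overline{M(y)},\qquad M(\infty)=1.
\]
The last three properties hold for the monodromy matrix of any data. The next Lemma deals with symmetry and smoothness.

\begin{lemma}
\label{bv}
For any data and $0<\mu<\pi$, the matrices $\Phi_S(\mu,y)$ and $\Phi_N(\mu,y)$ have limits $F_S(\mu)$ and $F_N(\mu)$ as $y\to\zeta(\mu)$. The functions $T$ and $M$ are bounded and extend continuously to $\Gamma\setminus\{z_S,z_N\}$, where $TM$ is symmetric. If $T=1$, then $F_S=F_N$ and $M$ is admissible.
\end{lemma}
\textit{Proof:} We have $|\lambda|^{\pm2}\leq1+2\rho|\zeta-y|^{-1}+2\rho|\bar\zeta-y|^{-1}$. Since $\Gamma$ is smoothly embedded, the coefficients of the ODE are bounded in $L^{3/2}(\rmd\mu)$ uniformly in $y$. Thus $\Phi_S$ and $\Phi_N$ are bounded. As $y\to\zeta(\mu)$ the coefficients converge pointwise on $[0,\mu)$, respectively $(\mu,\pi]$, and hence in $L^1$. So the limits exist. The boundary values of $T$ and $M$ at $\zeta(\mu)$ are $F_SF_N^{-1}$ and $F_NF_S^T$, whose product is the symmetric matrix $F_SF_S^T$. The lower half of $\Gamma$ is covered by conjugation.

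To compute $F_S(\mu)$, write the independent variable of the ODE as $\nu=\mu\cos\theta$, with $0\leq\theta\leq\pi/2$. Then
\[
\lambda_S^2=\frac{\zeta(\nu)-\zeta(\mu)}{\zeta(-\nu)-\zeta(\mu)}=k(\mu,\theta)\tan^2\frac\theta2,
\]
where $k$ is a quotient of divided differences of $\zeta$, and so is smooth and non-zero for $|\mu|<\pi$. The factor $\rmd\nu=-\mu\sin\theta\,\rmd\theta$ cancels the pole of $\lambda_S^{-1}$. The ODE in $\theta$ therefore has smooth coefficients for $|\mu|<\pi$. As the data are even, $\mu\mapsto-\mu$ conjugates these coefficients. Hence $F_S$, extended by conjugation, is smooth on $\Gamma\setminus\{z_N\}$. Likewise $F_N$ is smooth on $\Gamma\setminus\{z_S\}$.

If $T=1$ the two agree and define a smooth function $F$ on $\Gamma$. The bounded holomorphic function $M$ is then the harmonic extension of $FF^T$. It is therefore symmetric and smooth up to $\Gamma$.$\Box$

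\section{The exterior solution near the boundary}
\label{sec:near}

We now pass from $M$ to a solution. The method is the classical factorization \cite{HE,Ward,BM,ACCR}. We arrange it so that it is uniform up to the surface, the axis and infinity.

\subsection{The factorization problem}

Let $M$ be admissible and $\zeta\in\KK$. Put $x=-1/y$ and $\xi=-1/\zeta=u+iv$, and introduce $t$ and $\sigma$ by
\begin{equation}
x=u+\frac{iv}{2}\left(t+\frac1t\right),\qquad\sigma=\frac{1-t}{1+t}.
\label{jouk}
\end{equation}
Then $\sigma^2=(x-\xi)/(x-\bar\xi)$, and we may take $\lambda=e^{i\vartheta}\sigma$. The map $t\mapsto1/t$ fixes $y$ and reverses the sign of $\lambda$, while $t\mapsto-\bar t$ conjugates $y$. We write $f^*(t)=\overline{f(-\bar t)}$. At fixed $y$,
\begin{equation}
\frac{\p t}{\p\xi}=-\frac{t(t+1)}{2iv(t-1)},\qquad
\frac{\p t}{\p\bar\xi}=\frac{t(t-1)}{2iv(t+1)}.
\label{dt}
\end{equation}

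To choose a contour, let $\varphi$ be the Riemann map from the unit disc to the image of $\DD$ in the $x$-plane, with $\varphi(0)=0$ and $\varphi'(0)>0$. It is a diffeomorphism of the closures. If $\xi=\varphi(p+iq)$, the arc $x=\varphi(p+iq\tau)$, $|\tau|\leq1$, joins $\bar\xi$ to $\xi$. Its lift $\CC_\zeta$ to the $t$-plane is
\[
t(\theta)=h+i\sin\theta\sqrt{\frac{1-h^2}{1-\tau^2}},\qquad
h=\frac{\varphi(p+iq\tau)-u}{iv},\qquad\tau=\cos\theta.
\]
The functions $(1\pm h)/(1\pm\tau)$ are quotients of divided differences of $\varphi$. They are smooth, non-zero, and equal to $1$ when $q=0$. So $\CC_\zeta$ is a smooth Jordan curve around $t=0$ which depends smoothly on $\xi$, and it is the unit circle when $\zeta$ is on the axis. It passes through $\pm1$ and is invariant under $t\mapsto1/t$ and $t\mapsto-\bar t$. We regard $M$ as a function on $\CC_\zeta$. ``Inside'' and ``outside'' refer to this curve, and the outside includes $t=\infty$.

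We use two standard facts about a smooth unimodular $2\times2$ matrix on such a curve \cite{CG}. First,
\begin{equation}
M=M_+\,\mathrm{diag}(t^\kappa,t^{-\kappa})\,M_-,
\label{birk}
\end{equation}
where $M_+^{\pm1}$ are holomorphic inside, $M_-^{\pm1}$ are holomorphic outside, and all are smooth up to the curve. The integer $\kappa=\kappa(\zeta)\geq0$ is unique, even among factorizations with merely continuous boundary values. Second, let $\Pi_+$ and $\Pi_-=1-\Pi_+$ be the Cauchy projections onto functions holomorphic inside, and holomorphic outside and zero at $\infty$. Then
\[
\WW=M^{-1}\Pi_++\Pi_-
\]
is Fredholm of index zero on each H\"older space $C^{k,\alpha}$, $0<\alpha<1$, and its kernel has dimension $\kappa$.

In the variable $\theta$, the Cauchy kernel of $\CC_\zeta$ differs from that of the unit circle by a smooth function. Thus $\WW$ depends smoothly on $\xi$ and $M$, and $\kappa$ is upper semicontinuous in both. On the axis $M$ does not depend on $t$, so $\kappa=0$ there. For $\zeta$ in the interior of $\KK$, the lift of $\DD$ is an annulus to which the factors extend analytically. In that case $\kappa$ is unchanged if $\CC_\zeta$ is replaced by any Jordan curve going around this annulus.

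Let $E_\zeta$ be the space of $\mathbb{C}^2$-valued functions $s$, holomorphic inside, for which $M^{-1}s$ is holomorphic outside. With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ we have $MJ=JM^{-1}$. Consequently
\[
(\iota s)(t)=-iMJ\,s(1/t)
\]
defines an involution of $E_\zeta$. The antilinear map $s\mapsto s^*$ exchanges its two eigenspaces $E_\zeta^\pm$. We write $w$ for the first column of $M_+$, which has no zeros.

\begin{lemma}
\label{structure}
(i) If $\kappa>0$, then $\kappa$ is odd and $M^{-1}w=\pm i\,t^{-\kappa}Jw(1/t)$.

(ii) Where $\kappa\leq1$, $E^+_\zeta$ is a line depending smoothly on $\xi$ and $M$. If $s$ spans it, then $\delta=\frac i2\det(s,s^*)$ is real and independent of $t$, and $\delta=0$ if and only if $\kappa=1$.

(iii) If $\kappa=1$, then for one choice of sign $s$ is a multiple of $(1\pm t)w$ and $s^*$ is a multiple of $\sigma^{\pm1}s$.
\end{lemma}
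\textit{Proof:} If $\kappa>0$, then (\ref{birk}) and Liouville's theorem show that $E_\zeta$ consists of the products $fw$, with $f$ a polynomial of degree at most $\kappa$. Write $\iota w=f_0w$, so that $\iota(fw)=f(1/t)f_0w$. The case $f=t^\kappa$, together with $\iota^2=1$, forces $f_0=\pm t^\kappa$. This gives the formula in (i). The eigenspaces have equal dimension, so $\kappa+1$ is even. For $\kappa=1$ the eigenvectors are $(1+t)w$ and $(1-t)w$, which proves (iii).

Through $s=\Pi_+\chi$, the space $E_\zeta$ is the kernel of the operator $(\chi,\bm k)\mapsto\WW\chi-\bm k$, where $\bm k\in\mathbb{C}^2$. This operator has index two. If $\kappa\leq1$ its kernel is two-dimensional, so it is surjective and the kernel varies smoothly, as do the eigenspaces of $\iota$. The function $\det(s,s^*)=\det(M^{-1}s,M^{-1}s^*)$ is holomorphic on the sphere, hence constant, and it is imaginary at $t=0$. It vanishes for $\kappa=1$ by (iii). For $\kappa=0$ it does not vanish, because $s$ and $s^*$ form a basis of $E_\zeta=M_+\mathbb{C}^2$.$\Box$

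The sign in (iii) will be called the \textit{type} of the point $\zeta$.

\subsection{Recovery of the Cauchy data}

\begin{proposition}
\label{inverse}
Let $M$ be admissible with $\kappa=0$ on $c$, and let $\OO$ be the component of $\{\kappa=0\}$ in $\KK$ which contains $\p\KK$. Then $M$ determines a solution of (\ref{ernst}) on $\OO$ which is smooth up to $\Sigma$ and on the axis, and has the decay of a regular solution. It depends smoothly on $M$. Its Cauchy data have $T=1$ and monodromy matrix $M$.
\end{proposition}
\textit{Proof:} On $\OO$ there is a unique factorization $M=M_+M_-$ with $M_+(0)=1$, and $\det M_+=1$. Uniqueness and the symmetries $M(t)=M(1/t)^T=M^*(t)$ give $M_+^*=M_+$ and $M_-(t)=HM_+(1/t)^T$, where $H$ is real, symmetric and unimodular. Since $H=1$ at $\zeta=\infty$, it is positive definite on $\OO$. Thus $\Phi=M_+H^{1/2}$ depends smoothly on $\xi$ and $M$, and
\begin{equation}
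M=\Phi(t)\Phi(1/t)^T,\qquad\Phi^*=\Phi.
\label{fact}
\end{equation}
The formula $\Phi(t)=M\Phi(1/t)^{-T}$ continues $\Phi$ analytically to both lifts of every $y\in\DD$.

Let $V$ be the value of $\Phi$ at $t=i\tan(\vartheta/2)$, which is the point $y=\infty$, $\lambda=1$. Equivalently, $V^{-T}$ is its value at $t=-i\cot(\vartheta/2)$. Then $V$ is real, is smooth in $(1/r,\vartheta)$, and equals $1$ at $1/r=0$. The construction also applies for $\rho<0$ and is invariant under $(\rho,t)\mapsto(-\rho,-t)$. So $V$ is even in $\rho$, and hence smooth on the axis of $\mathbb{E}^3$. We multiply $\Phi$ on the right by the rotation which brings $V$ to the form (\ref{V}). This preserves (\ref{fact}) and the properties of $V$ just listed, and it defines $U$ and $\Omega$.

At an interior point of $\OO$ consider $X=\Phi^{-1}\p_\zeta\Phi$, the derivative being taken at fixed $y$. By (\ref{fact}), $X(1/t)=-X(t)^T$, so $X$ extends to the $t$-sphere. By (\ref{dt}) its only possible singularity is a simple pole at $\lambda=0$. Hence $X$ is an antisymmetric matrix plus $\lambda^{-1}$ times a symmetric one. Setting $\lambda=1$ identifies these matrices as $Q_\zeta$ and $P_\zeta$. The $\bar\zeta$ derivative is treated in the same way, with the pole at $\lambda=\infty$. So $\Phi$ solves (\ref{lax}), and (\ref{curv}) gives (\ref{ernst}).

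Finally fix $y\notin\Gamma$ and let $\zeta$ run along $c$. On the branch $\lambda_N$ we have $t\to0$ and $\Phi\to V$ at the north pole. On the branch $\lambda_S$ we have $t\to0$ and $\Phi\to V^{-T}$ at the south pole. Thus $\Phi$ equals $\Phi_N$ and $\Phi_S$ on these two branches. For $y\in\BB$ the branches coincide and lie inside $\CC_\zeta$, so $T=1$. For $y\in\DD$, equation (\ref{fact}) gives $\Phi_N\Phi_S^T=M$.$\Box$

\begin{proposition}
\label{direct}
Let the data satisfy $T=1$, and let $M$ be their monodromy matrix. Then $\kappa=0$ on $c$, and the solution of Proposition \ref{inverse} attains the data. If the data are compatible, then $\kappa=0$ on all of $\KK$.
\end{proposition}
\textit{Proof:} Fix $\zeta=\zeta(\mu)$ with $0<\mu<\pi$. Define $\hat\Phi$ to be $\Phi_N(\mu,y)$ on the sheet $\lambda=\lambda_N$ and $\Phi_S(\mu,y)$ on the sheet $\lambda=\lambda_S$. The two sheets overlap in the lift of $\BB$ containing $t=0$, and there the definitions agree because $T=1$. Their union omits only the closure of the other lift of $\BB$, which lies outside $\CC_\zeta$ apart from $t=\pm1$. At those two points $\hat\Phi$ is continuous, since $F_S=F_N$.

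So $\hat\Phi$ is unimodular, holomorphic inside $\CC_\zeta$ and continuous up to it. It satisfies (\ref{fact}), by (\ref{TM}) and the symmetry of $M$. Hence $\kappa=0$.

The quotient $G=\Phi^{-1}\hat\Phi$ obeys $G(t)=G(1/t)^{-T}$, so it is constant and orthogonal. At $\lambda=1$ it is triangular with positive diagonal, so $G=1$. The values of $U$ and $\Omega$ on $c$ are therefore the prescribed ones. Comparing the ODE satisfied by $\Phi$ and $\hat\Phi$ at $y=0$ shows that the values of $\sin\Upsilon_0\,P(\vec n)$ agree as well. This gives the normal derivatives.

Now suppose that a regular solution exists. An interior point $\zeta$ of $\KK$ lies on the meridian $\tilde c$ of a smooth surface enclosing $\Sigma$, for instance a level curve of $|\varphi^{-1}|$. The data induced on $\tilde c$ are compatible. By Lemma \ref{nec} and the first part, their monodromy matrix $\tilde M$ has $\kappa(\zeta)=0$. For large real $y$ both branches of $L$ are flat between $c$ and $\tilde c$. The solutions $\Phi_N$ and $\Phi_S$ extend to this region, and equal $V$ and $V^{-T}$ on its northern and southern axis segments respectively. Thus $\tilde M=M$, first for these $y$ and then by analyticity. Since $\kappa(\zeta)$ does not depend on the contour, it vanishes for $M$.$\Box$

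\section{Compatibility conditions}
\label{sec:compat}

It remains to decide from the boundary whether $\kappa$ vanishes throughout $\KK$. In this section $M$ is admissible, with $\kappa=0$ on $c$.

Define $C(y)$ on $\overline\DD$ by the linear ODE
\[
\frac{\rmd C}{\rmd y}=\frac12\frac{\rmd M}{\rmd y}M^{-1}C,\qquad C(\infty)=1.
\]
Then $C$ is unimodular and real on the axis. Also $CC^T=M$, as both sides solve the same linear equation. Fix a retraction $R:\HH\to\KK$, Lipschitz in the spherical metric, which takes real points to real points. For a round $\Sigma$ one can use inversion in $\Gamma$.

Let $\ev=(1,i)^T$. Suppose that $\kappa(\zeta)\leq1$ and that $s$ spans $E_\zeta^+$. For $y\in\HH$ let $t$ be a root of (\ref{jouk}) lying inside or on $\CC_\zeta$, with $t=0$ if $\zeta$ is on the axis. Define $a(\zeta,y)$ and $b(\zeta,y)$ by
\begin{equation}
C(R(y))^{-1}s(t)=a\,\ev+\sigma b\,\bar\ev.
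\label{ab}
\end{equation}

\begin{lemma}
\label{cont}
If $s$ is chosen continuously in $\zeta$, then $(a,b)$ is a well-defined continuous function of $(\zeta,y)$ with values in $\mathbb{C}^2\setminus\{0\}$. For real $y$ we have $|a|^2-|b|^2=\delta$.
\end{lemma}
\textit{Proof:} For $y\in\KK$ the equation $\iota s=s$ reads $C^{-1}s(1/t)=-iJ\,C^{-1}s(t)$. Since $-iJ$ fixes $\ev$ and reverses $\bar\ev$, the two roots $t$ and $1/t$ give the same $a$ and $b$.

Let $\ell(y)$ be the covector for which $\sigma b=\ell(y)s(t)$. The same equation gives $\ell(\zeta)s(1)=0$. Therefore
\[
b=(1+t)\left[\ell(y)\frac{s(t)-s(1)}{1-t}+\frac{(\ell(y)-\ell(\zeta))\,s(1)}{1-t}\right].
\]
The first term is continuous because $s$ is smooth up to $\CC_\zeta$. The second is $O(|1-t|)$ near $t=1$, because $\ell$ is Lipschitz and $x-\xi=iv(1-t)^2/2t$. So $a$ and $b$ are continuous in $(\zeta,y,t)$. When $\zeta$ tends to a point of the axis, $t$ tends to $0$ unless $y$ tends to the same point. In the latter case $s$ tends to a constant multiple of $C(y)\ev$, so the limit of $(a,b)$ does not depend on $t$. This proves continuity in $(\zeta,y)$.

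For $y\in\HH$ we have $|\sigma|\leq1$. By Lemma \ref{structure}, the only zero that $s$ can have in this range is a simple one at $\sigma=0$, with $\zeta$ in the interior of $\KK$. There $a$ and $b$ are holomorphic and even in $\sigma$, so if both vanished the zero would be at least double. Finally, for real $y$ we have $|\sigma|=1$ and $s^*=\bar s$, and $C(R(y))$ is real. Taking determinants gives the last claim.$\Box$

On $\p\KK$ no factorization is needed to compute (\ref{ab}). Along $c$ we may take
\begin{equation}
s=\Phi_N(\mu,y)\,\ev,\qquad\sigma=e^{-i\vartheta}\lambda_N(\mu,y),
\label{onc}
\end{equation}
the values on the cut of $\Phi_N$ being fixed by continuity. On the axis $\sigma=1$, and $s$ is $C(\zeta)\ev$ times a phase chosen to match at the poles. With these choices $\delta=1$.

We thus have a map $(a,b)$ from the solid torus $\p\KK\times\HH$ to $\mathbb{C}^2\setminus\{0\}$, which sends the boundary $\p\KK\times\p\HH$ into $\{a\neq0\}$. It has a degree in $H_3(\mathbb{C}^2\setminus\{0\},\{a\neq0\})\simeq\mathbb{Z}$. After a generic smooth approximation, this degree is the signed number of points at which $a=0$ and $b$ is real and positive. Equivalently, it is the winding number of $b$ along the closed curves $\{a=0\}$. \textit{We define $N_+$ to be the absolute value of this degree, and $N_-$ to be the number obtained by exchanging $\ev$ with $\bar\ev$ and $E^+_\zeta$ with $E^-_\zeta$.}

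Let $m_a$ be the winding number of $a$ as $y$ runs along $\p\HH$. For $\zeta$ on the axis this loop factors through the interval $R(\p\HH)$. Hence
\begin{equation}
m_a=0\quad\mbox{on }\p\KK.
\label{ma}
\end{equation}
The curves $\{a=0\}$ therefore have zero total class in the homology of the solid torus. It follows that $N_\pm$ are unchanged when $s$ is multiplied by a non-vanishing function of $\zeta$. Being degrees, they are also unchanged by small perturbations of $M$.

We call $M$ \textit{generic} if $\kappa\leq1$ on $\KK$ and zero is a regular value of $\delta$. The set $\{\kappa=1\}$ is then a finite union of disjoint smooth closed curves, which we call \textit{ovals}. By continuity the type is constant on each oval. The following Lemma is proved in the Appendix.

\begin{lemma}
\label{generic}
Every admissible $M$ with $\kappa=0$ on $c$ is a limit, in $C^\infty(\overline\DD)$, of generic ones.
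\end{lemma}

For generic $M$ the degrees can be evaluated.

\begin{lemma}
\label{count}
If $M$ is generic, then $N_\pm$ is a sum of strictly positive integers, one for each oval of type $\pm$.
\end{lemma}
\textit{Proof:} We treat $N_+$. Replacing $s$ by $s^*$ exchanges the types and gives the result for $N_-$.

Since $\KK$ is a disc, $s$ can be chosen smoothly on all of it. By Lemma \ref{cont}, $(a,b)$ has no zeros on the 4-ball $\KK\times\HH$, so its degree on the boundary of the ball is zero. Up to sign, $N_+$ is therefore the degree on the other solid torus, $\KK\times\p\HH$.

Orient the ovals as the boundary of $\{\delta\leq0\}$. On the product of an oval with $\p\HH$ we have $|a|=|b|\neq0$. Let $n_a,n_b$ be the winding numbers of $a,b$ along the oval, and $m_a,m_b$ those along $\p\HH$. In $\KK\times\p\HH$ the zeros of $a$ lie over $\{\delta<0\}$, and $b\neq0$ over $\{\delta\leq0\}$. The degree counts the zeros of $a$ on the surface $\{b>0\}$ in that region, so it equals the winding number of $a$ along the boundary of this surface. Thus
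\[
\pm N_+=\sum_{\rm ovals}(n_am_b-n_bm_a).
\]

Over a component of $\{\delta\leq0\}$ the function $b$ has no zeros. So $m_b$ is constant there, and the numbers $n_b$ of its boundary ovals add up to zero. Hence $\sum n_bm_b=0$. The same argument applies to $a$ over the components of $\{\delta\geq0\}$, except the one containing $\p\KK$, and on that one $m_a=0$ by (\ref{ma}). Hence $\sum n_am_a=0$ too, and
\begin{equation}
\pm N_+=\sum_{\rm ovals}(n_a-n_b)(m_a+m_b).
\label{sum}
\end{equation}

On an oval of type $\pm$, Lemma \ref{structure}(iii) and (\ref{ab}) show that, for real $y$, $\bar a$ equals $\sigma^{1\pm1}b$ times a factor independent of $y$. Now $\sigma^2$ winds once as $y$ runs along $\p\HH$. So $m_a+m_b=-1$ for type $+$, and $m_a+m_b=0$ for type $-$.

It remains to find the sign of $n_a-n_b$ for type $+$. At a point of such an oval consider $g=\det(s,\p_{\bar\zeta}s)$, with the derivative taken at fixed $y$. By (\ref{dt}), $\p_{\bar\zeta}s$ has at most a simple pole, at $t=-1$. There $s$ vanishes, so $g$ is holomorphic inside and on $\CC_\zeta$. The relation $s(1/t)=-iMJs(t)$ is inherited by $\p_{\bar\zeta}s$, and $\det(-iMJ)=-1$. Hence $g(1/t)=-g(t)$, and Liouville's theorem gives $g=0$.

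Taking $y=0$, where $\sigma=1$, we conclude that $\p_{\bar\zeta}(b/a)=0$ on the oval. The function $|b/a|^2=1-\delta/|a|^2$ has strictly positive derivative towards the left of the oval. By the Cauchy--Riemann equations, $\arg(b/a)$ strictly decreases along it. So $n_a-n_b\geq1$, and (\ref{sum}) proves the Lemma.$\Box$

We can now give the main result.

\begin{theorem}
\label{main}
Under the Assumptions, the Ernst equations (\ref{ernst}) have a regular solution outside $\Sigma$ with the given Cauchy data if and only if
\begin{equation}
T(y)=1\quad\forall y\in(z_S,z_N),\qquad\mbox{and}\qquad N_+=N_-=0.
\label{conditions}
\end{equation}
Here $T$ is given by (\ref{TM}), and $N_\pm$ are the degrees defined through (\ref{ab}) and (\ref{onc}). The solution is obtained from the factorization (\ref{fact}), which then exists at every point of the exterior.
\end{theorem}
\textit{Proof:} If the data are compatible, then $T=1$ by Lemma \ref{nec} and $\kappa\equiv0$ by Proposition \ref{direct}. So $M$ is generic with no ovals, and Lemma \ref{count} gives $N_\pm=0$. Proposition \ref{direct} also gives the last assertion.

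Conversely, assume (\ref{conditions}). By Lemma \ref{bv} and Proposition \ref{direct}, there is a solution on $\OO$ with the required data and decay. Take generic matrices $M_j\to M$. For large $j$ they have $N_\pm=0$, so by Lemma \ref{count} they have no ovals. Proposition \ref{inverse} then gives regular solutions $(U_j,\Omega_j)$ on the whole exterior. These converge smoothly to our solution on compact subsets of $\OO$.

Choose a compact region in the interior of $\KK$ whose interior contains $\KK\setminus\OO$, and let $S\subset\mathbb{E}^3$ be obtained by rotating it about the axis. Solutions of (\ref{ernst}) are harmonic maps from flat space to the hyperbolic plane with metric $4\rmd U^2+e^{-4U}\rmd\Omega^2$. For such maps the squared distance from a fixed point is subharmonic by convexity, and the energy density is subharmonic by the Bochner formula \cite{ES}. Both are bounded on $\p S$ uniformly in $j$, and hence on $S$. Thus $(U_j,\Omega_j)$ is bounded in $C^1(S)$. By interior elliptic estimates a subsequence converges smoothly in the interior of $S$. The limit solves (\ref{ernst}) and agrees with our solution on $\OO$, so it extends it to the whole exterior.$\Box$

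\begin{corollary}
\label{family}
Consider a path of surfaces and Cauchy data, continuous in the $C^\infty$ topology, along which $T=1$. If one member is compatible, then all are.
\end{corollary}
\textit{Proof:} The proof of Lemma \ref{bv} shows that $M$ varies continuously. The retraction $R$ can be carried along by an isotopy. The maps (\ref{ab}) then form a homotopy, so $N_\pm$ are constant.$\Box$

In particular, along a continuous sequence of models which starts from a compatible one, only $T=1$ has to be checked, however strong the field becomes. When the data for $\Omega$ vanish, $T=1$ is a linear condition. Scaling such data to zero shows that it is sufficient in the static case, in agreement with \cite{Mars}.

\textbf{Remark.} The integers have a direct meaning for generic $M$. At $y=\infty$, $\lambda=1$, equation (\ref{ab}) gives $\sigma b/a=(1-\bar{\cal E})/(1+\bar{\cal E})$ on $\OO$, where ${\cal E}=e^{2U}+i\Omega$. This formula continues the Ernst potential to all of $\KK$. On the ovals $|\sigma b/a|=1$, so they are the ergosurfaces of the continued potential. The identity $g=0$ expresses the known fact that ${\cal E}$ is holomorphic or antiholomorphic to first order on an ergosurface \cite{CGMS}. It makes $\sigma b/a$ turn monotonically along each oval. So $N_++N_-$ is the number of rings on these ergosurfaces at which ${\cal E}$ is infinite.

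\section{Perturbations of arbitrary order around stationary backgrounds}
\label{sec:pert}

In perturbation theory, the displacement of the surface is absorbed by Taylor expansion into the Cauchy data on the background surface. Proposition IV.1 of \cite{MMV} does this explicitly to second order. We therefore fix $\Sigma$ and let the data depend smoothly on a parameter $\epsilon$.

\begin{theorem}
\label{pert}
Let the data be compatible at $\epsilon=0$, and let $m\geq1$. The following are equivalent.

\noindent(i) The perturbed Ernst equations of orders $1,\dots,m$ have regular solutions with the perturbed Cauchy data.

\noindent(ii) $\p_\epsilon^{\,j}T(y)|_{\epsilon=0}=0$ for $1\leq j\leq m$ and all $y\in(z_S,z_N)$.

\noindent(iii) For small $\epsilon$ there is a family of exact regular solutions, smooth in $(\epsilon,1/r,\vartheta)$, whose Cauchy data differ from the given ones by $O(\epsilon^{m+1})$.

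If the background is static, it is enough to impose (ii) on the two entries $T_{11}$ and $T_{12}$.
\end{theorem}
\textit{Proof:} We compute with Taylor polynomials in $\epsilon$, modulo $\epsilon^{m+1}$. The Taylor coefficients of $\Phi_S$ and $\Phi_N$ solve larger linear systems whose coefficients have the same singular factors $\lambda^{\pm1}$. So the proofs of Lemmas \ref{nec} and \ref{bv}, and the construction of $\hat\Phi$ in Proposition \ref{direct}, hold for these polynomials. In particular (i) implies (ii). Differentiation shows that (iii) implies (i).

Assume (ii). The Taylor polynomial of $M$ is then symmetric, is smooth on $\overline\DD$, and has determinant $1+O(\epsilon^{m+1})$. Dividing it by the square root of its determinant gives an admissible matrix for each small $\epsilon$. At $\epsilon=0$ we have $\kappa\equiv0$, and by compactness of $\KK$ this persists for small $\epsilon$. Proposition \ref{inverse} supplies exact regular solutions. As in Proposition \ref{direct}, Liouville's theorem gives $\Phi^{-1}\hat\Phi=1$ modulo $\epsilon^{m+1}$. So their Cauchy data agree with the given ones to that order, which is (iii).

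For a static background $M|_{\epsilon=0}$ is diagonal, unimodular and bounded. Hence $1/M_{11}$ has bounded holomorphic Taylor coefficients. Suppose that $T_{11}=1$ and $T_{12}=0$ modulo $\epsilon^{m+1}$. Then $T_{22}=1$, and the symmetry of $TM$ in Lemma \ref{bv} reads
\[
T_{21}=\frac{M_{12}-M_{21}}{M_{11}}\qquad\mbox{on }\Gamma\setminus\{z_S,z_N\}.
\]
At each order the left side is bounded and holomorphic on $\BB$. The right side is bounded and holomorphic on $\DD$, and vanishes at $\infty$. Together they define a bounded entire function, the two exceptional points being removable. So $T_{21}=0$.$\Box$

Let us compare this with \cite{MMV}. For a static background $U_0$ the solution of (\ref{lax}) is $\mathrm{diag}(e^{-Z_y},e^{Z_y})$, where $\rmd Z_y=\cos\Upsilon_y\,\rmd U_0+\sin\Upsilon_y\,{\star\rmd U_0}$ and $Z_y\to0$ at infinity. The function $\Psi_y=e^{2U_0-2Z_y}\psi_y$ satisfies
\[
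\rmd\left[e^{-2U_0-2Z_y}(\cos\Upsilon_y-1)\right]=\rho\,e^{-4U_0}\,{\star\rmd\Psi_y}.
\]
Denote $\p_\epsilon|_{\epsilon=0}$ by a prime. Variation of constants in (\ref{TM}) and an integration by parts give
\begin{eqnarray*}
T'_{11}&=&-\int_0^\pi\left[\psi_y\,\vec n(U')-U'\,\vec n(\psi_y)\right]\rho\,\rmd\mu,\\
T'_{12}&=&\frac12\int_0^\pi\left[\Psi_y\,\vec n(\Omega')-\Omega'\,\vec n(\Psi_y)\right]\rho\,e^{-4U_0}\,\rmd\mu.
\end{eqnarray*}
These are the first order integrals of Theorem V.2 of \cite{MMV}. At second order, subtract the data of the exact family given by (iii) with $m=1$. Their conditions and ours both reduce to these two integrals applied to the difference, so they are equivalent.

\textbf{Remark.} The proof of sufficiency for the $\Omega$-equations in \cite{MMV} applies Lemma V.1 of that paper to a density containing $Z_y$, although the Lemma requires a density independent of $y$. Theorem \ref{pert} establishes the sufficiency asserted in their Theorem V.2, for smooth surfaces and data, without using that step.

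\section{Data on a sphere with trivial holonomy and no exterior}
\label{sec:sphere}

By Corollary \ref{family} and Theorem \ref{pert}, the integers $N_\pm$ cannot be detected by deforming a compatible configuration. They are nevertheless needed.

\begin{proposition}
On the sphere $r=2/\sqrt5$ there are smooth Cauchy data which satisfy $T=1$ and are not compatible.
\end{proposition}
\textit{Proof:} The image of $\overline\DD$ is the disc $|x|^2\leq5/4$, and each $\CC_\zeta$ is the unit circle. Take the admissible matrix
\[
M=\begin{pmatrix}1&B\\B&1+B^2\end{pmatrix},\qquad B=8x^3-24x.
\]
By (\ref{jouk}), $B=\sum_{|j|\leq3}B_{|j|}t^j$ with
\[
B_1=i(12u^2v-3v^3-12v),\qquad B_2=-6uv^2,\qquad B_3=-iv^3.
\]

We have $\kappa>0$ exactly when there is a non-zero $s=(s_1,s_2)$, holomorphic inside, with $\Pi_+(M^{-1}s)=0$. The components of $M^{-1}s$ are $s_1-B(s_2-Bs_1)$ and $s_2-Bs_1$. So the condition is
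\[
s_2=\Pi_+(Bs_1),\qquad s_1+\Pi_+\!\left(B\,\Pi_-(Bs_1)\right)=0.
\]
The second equation says that $s_1$ is a polynomial of degree at most two whose coefficient vector is annihilated by $1+{\sf H}^2$, where
\[
{\sf H}=\begin{pmatrix}B_1&B_2&B_3\\B_2&B_3&0\\B_3&0&0\end{pmatrix}.
\]
Expanding the determinant gives $\det(1\pm i{\sf H})=\Delta(u,\pm v)$, with
\[
\Delta(u,v)=(1+v^3)(1+12v+3v^3-v^6)+12u^2v(2v^3-1).
\]
Thus $\kappa>0$ if and only if $\Delta(u,v)\Delta(u,-v)=0$.

On $c$ we have $u^2=5/4-v^2$ and $0\leq v\leq\sqrt5/2$. Since $v^3<3$,
\[
\Delta(u,v)\geq1+12v-12u^2v=1-3v+12v^3\geq1-1/\sqrt3.
\]
The other factor is
\[
\Delta(u,-v)=(1-v^3)(1-12v-3v^3-v^6)+12u^2v(1+2v^3).
\]
For $v\geq1$ both terms are non-negative, and they do not vanish together on $c$. For $v\leq1$ we have, on $c$,
\[
\Delta(u,-v)=1+3v-16v^3+42v^4-22v^6+v^9\geq1-16v^3+20v^4\geq\frac{17}{125}.
\]
So $\kappa=0$ on $c$, and Proposition \ref{inverse} provides Cauchy data with $T=1$ and monodromy matrix $M$.

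On the other hand $\Delta(0,-1)=0$. Hence $\kappa>0$ on the ring $\rho=1$, $z=0$, which lies outside the sphere. By Proposition \ref{direct} the data are not compatible.$\Box$

The obstruction is not caused by unphysical behaviour at infinity. Conjugating $M$ by a constant rotation does not change $\kappa$, and a rotation through $\pi/4$ gives $M=1+24y^{-1}\mathrm{diag}(1,-1)+O(y^{-2})$. On the northern axis $VV^T=M(z)$. The $1/r$ terms of $U$ and $\Omega$ are harmonic, and so do not depend on $\vartheta$. The solution on $\OO$ then has $U=-12/r+O(r^{-2})$ and $\Omega=O(r^{-2})$, that is, positive mass and no NUT charge. It is regular near the surface, along the whole exterior axis and near infinity. By Theorem \ref{main}, what prevents it from filling the exterior is that $N_++N_->0$.

\appendix*
\section{Generic monodromy matrices}

Here we prove Lemma \ref{generic}. Consider the admissible matrices
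\[
M_\eta=e^{K}Me^{K^T},\qquad K=\sum_j\eta_jK_j(x),
\]
with finitely many real parameters $\eta_j$. Each $K_j$ is a traceless matrix polynomial with real coefficients and $K_j(0)=0$. For small $\eta$ we still have $\kappa=0$ near $\p\KK$.

Fix a point $\zeta$ at which $M$ has $\kappa>0$. The kernel of $\WW$ consists of functions $\chi$ with $\Pi_+\chi=fw$, one for each polynomial $f$ of degree less than $\kappa$. The functionals
\begin{equation}
\chi\mapsto\oint\tilde f\,\det(M^{-1}w,\chi)\,\rmd t,\qquad\deg\tilde f<\kappa,
\label{coker}
\end{equation}
annihilate the range of $\WW$. Indeed, the term $M^{-1}\Pi_+$ contributes an integrand holomorphic inside, and the term $\Pi_-$ one which is holomorphic outside and $O(t^{-2})$. There are $\kappa$ independent functionals of this kind, so they describe the cokernel.

Lyapunov--Schmidt reduction gives, near $(\zeta,\eta=0)$, a smooth $\kappa\times\kappa$ matrix $\Lambda$ whose kernel has the same dimension as that of $\WW$. At the base point $\Lambda=0$, and $\p_\eta\Lambda$ is the map from the kernel to the cokernel induced by $\p_\eta\WW$. By Lemma \ref{structure}(i), its entries in the direction $K$ are
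\[
\pm i\oint f\tilde f\,t^{-\kappa}q_K\,\rmd t,\qquad
q_K=-w(1/t)^T\left(K^TM^{-1}+M^{-1}K\right)w(t).
\]
Linear combinations of these entries include the moments
\[
I_j(K)=\oint x^jq_K\,\frac{\rmd t}{t},\qquad0\leq j<\kappa.
\]

We claim that the $I_j$ are linearly independent over $\mathbb{C}$. Otherwise there is a polynomial $p\neq0$ such that $\oint p(x)q_K\,\rmd t/t=0$ for all the above $K$, and by linearity for those with complex coefficients too. Since $q_K(1/t)=q_K(t)$, this is twice an integral over the arc from $\bar\xi$ to $\xi$. Take $K=x\,p_1(x)K_0$, with $K_0$ constant and traceless. By Mergelyan's theorem the polynomials $p_1$ are dense in the continuous functions on the arc. Hence $q_{K_0}$ vanishes on it. At $t=1$ this says that $w^TM^{-1}K_0w=0$ for every traceless $K_0$. That is impossible, because $w(1)\neq0$ and $K_0w(1)$ can be any vector. The claim follows. Thus, for a suitable finite set of $K_j$, the derivative $\p_\eta\Lambda$ has real rank at least $\kappa$.

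Let $\kappa_0$ be the maximum of $\kappa$ on $\KK$, and suppose that $\kappa_0>1$. By Lemma \ref{structure}(i), $\kappa_0\geq3$. The set where the maximum is attained is compact, so a single finite set of $K_j$ serves at all its points. For small $\eta$, the set $\{(\zeta,\eta):\kappa=\kappa_0\}$ is then covered by finitely many sets $\{\Lambda=0\}$, each contained in a submanifold of codimension at least three. As $\KK$ is two-dimensional, the projection of this set to the $\eta$-space has measure zero. So an arbitrarily small perturbation lowers the maximum of $\kappa$. After finitely many steps we have $\kappa\leq1$, which is an open condition.

Now take a point with $\kappa=1$. Choose a smooth local basis $s_1,s_2$ of $E_\zeta$ which equals $w,tw$ at the base point. Let $\WW\chi_i=\bm k_i$ be the corresponding equations, so that $\bm k_i$ is the value of $M^{-1}s_i$ at $t=\infty$. Then $\delta$ is a non-vanishing multiple of $\det(\bm k_1,\bm k_2)$. At the base point $\bm k_1=0$ and $M^{-1}w=\bm k_2/t+O(t^{-2})$. Differentiating $\WW\chi_1=\bm k_1$ and applying (\ref{coker}) gives
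\[
\pm iI_0(K)=2\pi i\det(\bm k_2,\p_\eta\bm k_1)=-2\pi i\,\p_\eta\det(\bm k_1,\bm k_2).
\]
This is non-zero for some $K$. By compactness there is a finite family for which zero is a regular value of $\delta(\zeta,\eta)$ when $\eta$ is small. By Sard's theorem, zero is then a regular value of $\delta(\cdot,\eta)$ for almost every small $\eta$. This proves the Lemma.

\begin{thebibliography}{99}

\bibitem{MS} M. Mars and J. M. M. Senovilla, Mod. Phys. Lett. A \textbf{13}, 1509 (1998), gr-qc/9806094.

\bibitem{Vera} R. Vera, Class. Quantum Grav. \textbf{20}, 2785 (2003).

\bibitem{Mars} M. Mars, ``Divergence-free vector fields in stationary and axially symmetric vacuum space-times'', in \textit{Proceedings of the Spanish Relativity Meeting in Honour of the 65th Birthday of L. Bel}, edited by J. Mart\'in, E. Ruiz, F. Atrio and A. Molina (Singapore, 1999); and further work, as reported in \cite{MMV05,MMV}.

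\bibitem{MMV05} M. A. H. MacCallum, M. Mars and R. Vera, ``Second order perturbations of rotating bodies in equilibrium; the exterior vacuum problem'', gr-qc/0502063.

\bibitem{MMV} M. A. H. MacCallum, M. Mars and R. Vera, ``Stationary axisymmetric exteriors for perturbations of isolated bodies in general relativity, to second order'', gr-qc/0609127. Our comments and numbering refer to the arXiv text.

\bibitem{MRV} M. Mars, B. Reina and R. Vera, ``Existence and uniqueness of compact rotating configurations in GR in second order perturbation theory'', arXiv:2007.12552.

\bibitem{Lax} D. Maison, Phys. Rev. Lett. \textbf{41}, 521 (1978); V. A. Belinski and V. E. Zakharov, Sov. Phys. JETP \textbf{50}, 1 (1979).

\bibitem{BM} P. Breitenlohner and D. Maison, Ann. Inst. H. Poincar\'e A \textbf{46}, 215 (1987).

\bibitem{NM} G. Neugebauer and R. Meinel, J. Math. Phys. \textbf{44}, 3407 (2003).

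\bibitem{LF} J. Lenells and A. S. Fokas, ``Boundary value problems for the stationary axisymmetric Einstein equations: a rotating disk'', arXiv:0911.1898.

\bibitem{FIS} A. S. Fokas, A. R. Its and L.-Y. Sung, Nonlinearity \textbf{18}, 1771 (2005).

\bibitem{AKMN} M. Ansorg, A. Kleinw\"achter, R. Meinel and G. Neugebauer, ``Dirichlet boundary value problems of the Ernst equation'', gr-qc/0109094.

\bibitem{HE} I. Hauser and F. J. Ernst, J. Math. Phys. \textbf{22}, 1051 (1981).

\bibitem{Ward} R. S. Ward, Gen. Rel. Grav. \textbf{15}, 105 (1983); N. M. J. Woodhouse and L. J. Mason, Nonlinearity \textbf{1}, 73 (1988).

\bibitem{ACCR} P. Aniceto, M. C. C\^amara, G. L. Cardoso and M. Rossell\'o, ``Weyl metrics and Wiener-Hopf factorization'', arXiv:1910.10632.

\bibitem{CaCa} M. C. C\^amara and G. L. Cardoso, ``Riemann-Hilbert problems, Toeplitz operators and ergosurfaces'', arXiv:2404.03373; see also their review, arXiv:2603.16847.

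\bibitem{BRS} D. Brander, W. Rossman and N. Schmitt, Adv. Math. \textbf{223}, 949 (2010).

\bibitem{CG} K. Clancey and I. Gohberg, \textit{Factorization of Matrix Functions and Singular Integral Operators} (Birkh\"auser, Basel, 1981); S. G. Mikhlin and S. Pr\"ossdorf, \textit{Singular Integral Operators} (Springer, Berlin, 1986).

\bibitem{ES} J. Eells and J. H. Sampson, Amer. J. Math. \textbf{86}, 109 (1964).

\bibitem{CGMS} P. T. Chru\'sciel, G.-M. Greuel, R. Meinel and S. J. Szybka, Class. Quantum Grav. \textbf{23}, 4399 (2006).

\end{thebibliography}

\end{document}
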